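\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

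\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Hilbert polynomials, Grothendieck groups and tilting sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a coherent sheaf without higher self-extensions on a smooth
projective surface $X$ over an algebraically closed field. Assume that the
Hilbert polynomial of a sheaf $F$ is a linear function of the numbers
$\chi(T_i,F)$, where $T_i$ runs through the summands of $T$. We prove that
$K_0(X)$ is then free of finite rank, and that $T$ is a summand of a tilting
sheaf. The same holds for vector bundles on complex threefolds under a bound
on slopes. We also show that tilting objects are recognized by their number of
summands on singular and noncommutative projective surfaces which are finite
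over their centre, and on resolutions of threefold singularities.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field and $\Cscr$ an $\Ext$-finite abelian
$k$-category. Call an object $T$ \emph{rigid} if $\Ext^i(T,T)=0$ for all
$i>0$. A tilting object is a rigid object which generates the derived
category, and if there is one then $K_0(\Cscr)$ is free of finite rank.
Reiten and Van den Bergh \cite{RV} asked how far one can go in the opposite
direction, from the Grothendieck group to a tilting object. For a connected
noetherian hereditary category with a Serre functor and an object of infinite
length they proved that finite generation of $K_0(\Cscr)$ is enough. One of
their tools is a numerical criterion: in a category of finite Krull dimension,
a strong exceptional collection of $\rk K_0(\Cscr)$ objects of projective
dimension at most one is full. They also point to the general problem whether
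a rigid object with the right number of summands has to be a tilting object.

Both questions change in dimension two. A complex Enriques surface has a
finitely generated Grothendieck group \cite{BKL}, but this group has torsion,
so there is no tilting object. Moreover there are exceptional collections on
surfaces which give a basis of $K_0$ and are not full \cite{BGKS}, even on a
rational surface \cite{Kr}. Their perpendicular categories are called
phantoms. Starting from the rational example, Chang and Tang \cite{CT} have
shown that the general problem has a negative answer for finite dimensional
algebras. Positive results are known for special varieties or special
collections, for instance for del Pezzo surfaces \cite{KO} and for line
bundles on certain surfaces and toric stacks \cite{EL,EXZ,BW}.

In this paper we show that for rigid objects of projective dimension two,
numerical information does produce tilting objects, and that little of it is
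needed. Let $T$ be a rigid sheaf on a smooth projective surface $X$ and let
$H$ be an ample divisor. Suppose that $\Oscr_X$, $\Oscr_X(H)$ and
$\Oscr_X(2H)$ are numerically equivalent to rational combinations of summands
of $T$. Our main result says that $K_0(X)$ is then free of finite rank and
that $T$ is a summand of a tilting sheaf. If $T$ is a vector bundle, two
classes suffice, namely those of a point and of an ample curve. The Picard
number of $X$ is arbitrary, and nothing is assumed about its Kodaira
dimension, its zero-cycles or the torsion in its Picard group. The summands of
$T$ need not be exceptional, and they need not generate an admissible
subcategory. We prove the same theorem for a rigid vector bundle on a complex
threefold, provided that its slopes lie in an interval of length less than
$-K_X\cdot H^2$. One may view these results as counterparts of Bongartz's
completion theorem \cite{Bo}.

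It follows in both cases that $T$ is a tilting sheaf precisely when its number
of summands is the rank of the numerical Grothendieck group. We obtain a
criterion of this kind for any coherent sheaf of algebras on a scheme which is
projective over a complete local ring, again for objects of projective
dimension at most two. It applies to all vector bundles on a singular
projective surface, or on a projective resolution of a threefold singularity.
We do not settle the case of projective threefolds without the bound on
slopes.

The proofs begin with two successive tilts in the sense of \cite{HRS}. For
tilting objects of projective dimension two this procedure is studied in
\cite{JMS,Lo}, and Toda and Uehara \cite{TU} use a similar one to construct
tilting bundles from globally generated ample line bundles. It shows that the
perpendicular category of $T$ has a bounded t-structure. This alone does not
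exclude a phantom, since Kuznetsov, Liu and Perry \cite{KLP} have found
bounded t-structures on almost all known phantoms. The new point is that the
heart is a category of finite length. Its objects are complexes with two
cohomology sheaves, and under our hypothesis these have the same Hilbert
polynomial. One of them shrinks when we pass to a subobject and the other
shrinks when we pass to a quotient, so their common Hilbert polynomial
controls chains in both directions.

Section \ref{sec1} contains conventions and known results. In section
\ref{sec2} we carry out the two tilts and compute the Grothendieck group. The
finiteness theorem is proved in section \ref{sec3}, for any noetherian heart
with a suitable degree function, and section \ref{sec4} supplies degree
functions in the geometric cases. In section \ref{sec5} we construct the
missing summands of the tilting sheaf. The main results are assembled in
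section \ref{sec6}, and in section \ref{sec7} we discuss the hypotheses.

\section{Background}
\label{sec1}

\subsection{Conventions}
\label{ssec11}
Throughout, $(R,\mm)$ is a complete commutative noetherian local ring whose
residue field $k$ is algebraically closed. For the results on projective
varieties one only needs $R=k$, and then the subscript $0$ introduced below
may be ignored.

Let $\Dscr$ be an essentially small $R$-linear triangulated category in which
all $\Hom$'s are finitely generated over $R$. We write
$\Ext^i(M,N)=\Hom(M,N[i])$. A \emph{heart} is the heart of a bounded
t-structure on $\Dscr$. The two halves of the t-structure with heart $\Cscr$
are denoted by $\Cscr^{\le0}$ and $\Cscr^{\ge0}$.

The objects whose identity is killed by a power of $\mm$ form a thick
subcategory $\Dscr_0$, and for any subcategory $\Cscr$ we put
$\Cscr_0=\Cscr\cap\Dscr_0$. If $\Cscr$ is a heart, then an object lies in
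$\Dscr_0$ if and only if its cohomology objects lie in $\Cscr_0$. Hence
$K_0(\Cscr_0)=K_0(\Dscr_0)$ does not depend on $\Cscr$.

Since $R$ is complete, every heart is a Krull--Schmidt category. For
$T\in\Cscr$ we denote by $T_1,\dots,T_n$ the nonisomorphic indecomposable
summands of $T$, and we put $|T|=n$. We may and will assume that
$T=\bigoplus_iT_i$. We say that $T$ has \emph{projective dimension at most
$r$} in $\Cscr$ if $\Ext^i(T,\Cscr)=0$ for $i>r$. In that case
\[
\chi(T_i,M)=\sum_j(-1)^j\length_R\Ext^j(T_i,M)
\]
defines a homomorphism $K_0(\Dscr_0)\to\ZZ$. Finally $T^\perp$ is the full
subcategory of all $M\in\Dscr$ such that $\Ext^i(T,M)=0$ for every $i$.

If $(\Tscr,\Fscr)$ is a torsion pair in a heart $\Cscr$, then the objects $M$
with $H^{-1}(M)\in\Fscr$, $H^0(M)\in\Tscr$ and no other cohomology form a new
heart $\Bscr$, the \emph{tilt} of $\Cscr$ \cite{HRS}. It satisfies
$\Cscr^{\le-1}\subset\Bscr^{\le0}\subset\Cscr^{\le0}$.

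\subsection{Tilting objects}
\label{ssec12}
Let $\Escr$ be a heart and let $P\in\Escr$ have projective dimension zero. Put
$A=\End(P)$. This is a module finite $R$-algebra, and we write $\md A$ and
$\fl A$ for the categories of right modules which are finitely generated,
respectively of finite length. The functor
\[
h=\Hom(P,-):\Escr\to\md A
\]
is exact, and
\begin{equation}
\label{eq:coh}
\Ext^i(P,M)=h(H^i_\Escr(M))\qquad\text{for }M\in\Dscr.
\end{equation}
Sending the cokernel of a map $A^a\to A^b$ to the cokernel of the
corresponding map $P^a\to P^b$ defines a left adjoint $\ell$ of $h$ with
$h\ell\cong\mathrm{id}$. Both functors are $R$-linear, so they restrict to
$\Escr_0$ and $\fl A$. An exact functor with a fully faithful adjoint is a
quotient functor \cite[III.2]{Ga}. Hence
\begin{equation}
\label{eq:quot}
\Escr/\ker h\cong\md A,\qquad \Escr_0/(\ker h)_0\cong\fl A.
\end{equation}

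Our main example is $\Dscr=D^b(\coh\Lambda)$, where $\Lambda$ is a coherent
sheaf of algebras on a projective $R$-scheme $X$. We call $P\in\coh\Lambda$ a
\emph{tilting object} if it is rigid and $\RHom(P,-)$ defines an equivalence
$\Dscr\to D^b(\md A)$. If $X$ is a smooth projective variety and
$\Lambda=\Oscr_X$, then $A$ has finite global dimension in this situation, so
that $\add P$ generates $\Dscr$. Thus we recover the definition in \cite{RV}.
The following lemma is standard.

\begin{lemma}
\label{lem:equiv}
Let $\Escr$ be a heart in $D^b(\coh\Lambda)$ and let
$P\in\Escr\cap\coh\Lambda$ have projective dimension zero in $\Escr$. If
$\ker h=0$, then $P$ is a tilting object.
\end{lemma}
\begin{proof}
By \eqref{eq:quot} the functor $\RHom(P,-)$ restricts to an equivalence
$\Escr\to\md A$. For $E,E'\in\Escr$ the map
$\Ext^i(E,E')\to\Ext^i_A(hE,hE')$ is therefore bijective if $i\le0$, and it is
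bijective for all $i$ if $E\in\add P$. Every $E$ is a quotient of an object of
$\add P$, so dimension shifting shows that it is always bijective. Since the
two hearts generate the two triangulated categories, the lemma follows.
\end{proof}

\subsection{Smooth projective varieties}
\label{ssec13}
Let $X$ be a smooth connected projective variety of dimension $d$ over $k$,
and let $\Dscr=D^b(\coh X)$. We write $(D^{\le0},D^{\ge0})$ for the standard
t-structure and $S=-\otimes\omega_X[d]$ for the Serre functor. We need two
results from \cite{BK,BV}. First, $\Dscr$ is generated as a thick subcategory
by a single object. Secondly, a contravariant $k$-linear cohomological functor
$\phi$ from $\Dscr$ to vector spaces is representable if
$\sum_i\dim\phi(M[i])<\infty$ for all $M$.

The numerical Grothendieck group $N(X)$ is the quotient of $K_0(X)$ by the
radical of the Euler form. It is free of finite rank. For a surface its rank
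is the Picard number plus two.

\subsection{Well-ordered sets}
We order $\ZZ^s$ lexicographically. The integer valued polynomials of degree
less than $s$ are ordered by their values at large integers. The basis of
binomial coefficients identifies this ordered group with $\ZZ^s$.

\begin{lemma}[Neumann \cite{Ne}]
\label{lem:neumann}
In a totally ordered abelian group, the submonoid generated by a well-ordered
set of nonnegative elements is well-ordered.
\end{lemma}

The next fact is also well known.

\begin{lemma}
\label{lem:macaulay}
The Hilbert polynomials of the closed subschemes of $\PP^N_k$ form a
well-ordered set.
\end{lemma}
\begin{proof}
By the theorems of Macaulay and Gotzmann \cite[\S\S4.2--4.3]{BH}, each of them
has the form
\[
\sum_{i=1}^r\binom{t+a_i-i+1}{a_i},\qquad N\ge a_1\ge\dots\ge a_r\ge0.
\]
Let $m_j$ be the number of $i$ with $a_i=j$. Looking at the first place where
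two sequences $(a_i)$ differ, we see that the order on these polynomials is
the lexicographic order on the vectors $(m_N,\dots,m_0)\in\NN^{N+1}$.
\end{proof}

\section{Rigid objects of projective dimension two}
\label{sec2}
In this section and the next, $\Cscr$ is a noetherian heart in $\Dscr$, and
$T\in\Cscr$ is rigid and of projective dimension at most two. We construct a
heart in which $T$ is projective, and use it to describe $K_0(\Cscr_0)$.

Let $\Fscr$ consist of the $C\in\Cscr$ with $\Hom(T,C)=0$, and let $\Tscr$
consist of the objects of $\Cscr$ having a finite filtration whose factors are
quotients of $T$. Then $\Hom(\Tscr,\Fscr)=0$. Every object has a maximal
subobject in $\Tscr$, because $\Cscr$ is noetherian, and the quotient lies in
$\Fscr$. So $(\Tscr,\Fscr)$ is a torsion pair. Let $\Bscr$ be the
corresponding tilt, and put
\[
\Hscr=\Bscr\cap T^\perp.
\]
The functor $\Ext^2(T,-)$ is right exact on $\Cscr$ and vanishes on $T$, so
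\begin{equation}
\label{eq:ext2}
\Ext^2(T,\Tscr)=0.
\end{equation}

\begin{lemma}
\label{lem:first}
The object $T$ lies in $\Bscr$ and has projective dimension at most one there.
The subcategory $\Hscr$ is closed under kernels, cokernels and extensions in
$\Bscr$, and in particular it is abelian.
\end{lemma}
\begin{proof}
We have $T\in\Tscr$. For $i\ge2$ both $\Ext^i(T,\Fscr[1])$ and
$\Ext^i(T,\Tscr)$ vanish, and this gives the first assertion. The second is
the usual property of perpendicular categories (see \cite{GL},
\cite[\S3]{RV}, \cite[\S4]{BLMS}). Indeed, let $I$ be the image of a map
$M\to N$ in $\Hscr$. Then $\Hom(T,I)$ embeds in $\Hom(T,N)=0$ and
$\Ext^1(T,I)$ is a quotient of $\Ext^1(T,M)=0$. Hence $I\in\Hscr$, and the rest
follows from the long exact sequences.
\end{proof}

For $M\in\Bscr$ let $tM$ be the image in $\Bscr$ of a map $T^a\to M$ whose
components generate the $R$-module $\Hom(T,M)$. As $\Ext^1(T,-)$ is right
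exact on $\Bscr$, we have $\Ext^1(T,tM)=0$, and therefore $\Hom(T,M/tM)=0$.
Thus
\[
\Tscr'=\{M\in\Bscr\mid tM=M\},\qquad
\Fscr'=\{M\in\Bscr\mid\Hom(T,M)=0\}
\]
is a torsion pair in $\Bscr$. Let $\Escr$ be the corresponding tilt. Then
\begin{equation}
\label{eq:sandwich}
\Cscr^{\le-2}\subset\Escr^{\le0}\subset\Cscr^{\le0}.
\end{equation}

\begin{lemma}
\label{lem:second}
The object $T$ lies in $\Escr$ and has projective dimension zero there. The
kernel of $h=\Hom(T,-)$ on $\Escr$ is $\Hscr[1]$.
\end{lemma}
\begin{proof}
We have $T\in\Tscr'$. The functor $\Ext^i(T,-)$ vanishes on $\Tscr'$ for
$i\ne0$ and on $\Fscr'$ for $i\ne1$, which proves the first assertion. Any
$E\in\Escr$ sits in an exact sequence $0\to M[1]\to E\to N\to0$ with
$M\in\Fscr'$ and $N\in\Tscr'$. Now $hE=0$ means that $\Hom(T,N)=0$ and
$\Ext^1(T,M)=0$, that is, $N=0$ and $M\in\Hscr$. Since $\Hscr\subset\Fscr'$,
we get the second assertion.
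\end{proof}

\begin{proposition}
\label{prop:K0}
There is an exact sequence
\[
(k^\times)^n\to K_0(\Hscr_0)\to K_0(\Cscr_0)\to\ZZ^n\to0,
\]
where the map to $\ZZ^n$ has coordinates $\chi(T_i,-)$. In particular the
homomorphisms $\chi(T_i,-)$ are linearly independent.
\end{proposition}
\begin{proof}
Put $A=\End(T)$. By \eqref{eq:quot} and Lemma \ref{lem:second} the quotient of
$\Escr_0$ by $\Hscr_0[1]$ is $\fl A$. Quillen's localization theorem
\cite[\S5]{Qu} gives an exact sequence
\[
K_1(\fl A)\to K_0(\Hscr_0)\to K_0(\Escr_0)\to K_0(\fl A)\to0.
\]
There are $n$ simple $A$-modules, each with endomorphism ring $k$. By
d\'evissage \cite[\S5]{Qu} we get $K_1(\fl A)=(k^\times)^n$ and
$K_0(\fl A)=\ZZ^n$. The multiplicity of the $i$-th simple module in $hE$ is
the length of $\Hom(T_i,E)$, which is $\chi(T_i,E)$. Finally
$K_0(\Escr_0)=K_0(\Cscr_0)$.
\end{proof}

\section{A finiteness theorem for the perpendicular category}
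\label{sec3}
When $T$ has projective dimension one, its perpendicular category has a heart
inside $\Cscr$, and this heart inherits chain conditions from $\Cscr$. That is
the basis of the criterion in \cite[\S3]{RV}. In our situation $\Hscr$ lies in
$\Bscr$, which need not be noetherian, and we proceed differently.

A \emph{degree function} for $T$ is a homomorphism $p:K_0(\Cscr_0)\to\ZZ^s$
with the following properties.
\begin{itemize}
\item[(D1)] $p(C)\ge0$ for all $C\in\Cscr_0$.
\item[(D2)] If $C\in\Cscr_0$ is nonzero and $p(C)=0$, then $\Hom(T,C)\ne0$ and
$\Ext^1(T,C)=\Ext^2(T,C)=0$.
\item[(D3)] The values of $p$ on those quotients of $T$ which lie in $\Cscr_0$
form a well-ordered set.
\end{itemize}
We say that $T$ \emph{determines} $p$ if every coordinate of $p$ is a rational
linear combination of the $\chi(T_i,-)$.

Assume that $p$ is a degree function which is determined by $T$. For
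$M\in\Hscr_0$ denote the cohomology objects with respect to $\Cscr$ by
\[
F(M)=H^{-1}(M)\in\Fscr_0,\qquad G(M)=H^0(M)\in\Tscr_0.
\]
Since $M\in T^\perp$, we have $p(M)=0$. So we may define
\[
d(M)=p(F(M))=p(G(M)).
\]
This function takes its values in the set $W=p(\Tscr_0)$, which is
well-ordered by (D1), (D3) and Lemma \ref{lem:neumann}. We do not claim that
$d$ is additive. The following weaker property will be enough.

\begin{lemma}
\label{lem:key}
Let $0\to M'\to M\to M''\to0$ be exact in $\Hscr_0$. Then $d(M')\le d(M)$ and
$d(M'')\le d(M)$. If equality holds in both places, then $M''=0$.
\end{lemma}
\begin{proof}
With the obvious notation there is an exact sequence in $\Cscr_0$
\[
0\to F'\to F\to F''\xrightarrow{\ \delta\ }G'\to G\to G''\to0.
\]
Let $I$, $J$ and $L$ be the kernel, the image and the cokernel of $\delta$.
The left end of the sequence gives $d(M)-d(M')=p(I)$, and the right end gives
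$d(M)-d(M'')=p(L)$. The two inequalities follow from (D1).

Suppose that $p(I)=p(L)=0$. In the exact sequence
\[
\Ext^1(T,L)\to\Ext^2(T,J)\to\Ext^2(T,G')
\]
the outer terms vanish by (D2) and \eqref{eq:ext2}, so $\Ext^2(T,J)=0$. Also
$\Ext^2(T,I)=0$ by (D2). Hence $\Ext^2(T,F'')=0$. Since $M''\in T^\perp$, the
triangle $M''\to G''\to F''[2]\to M''[1]$ shows that
\[
\Hom(T,G'')\cong\Ext^2(T,F'')=0.
\]
Thus $G''$ lies in both $\Tscr$ and $\Fscr$, and so it is zero. Then
$p(F'')=p(G'')=0$, while $\Hom(T,F'')=0$. By (D2) we get $F''=0$.
\end{proof}

\begin{theorem}
\label{thm:length}
Assume that $T$ determines a degree function. Then every object of $\Hscr_0$
has finite length. The group $K_0(\Cscr_0)$ is isomorphic to
$\ZZ^n\oplus K_0(\Hscr_0)$, and it is free abelian.
\end{theorem}
\begin{proof}
Suppose that some $M\in\Hscr_0$ has an infinite chain $(M_i)_{i\ge1}$ of
subobjects in $\Hscr_0$ which is strictly ascending or strictly descending.
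For $i<j$ let $N_{ij}$ be $M_j/M_i$ in the first case and $M_i/M_j$ in the
second. These objects are nonzero. For $i<j<l$ there is a short exact sequence
with middle term $N_{il}$ whose end terms are $N_{ij}$ and $N_{jl}$, in one
order or the other.

We claim that for fixed $i$ the value $d(N_{ij})$ is constant for large $j$.
In the ascending case the $N_{ij}$ form an ascending chain of subobjects of
$M/M_i$. As $F$ is left exact, the $F(N_{ij})$ form an ascending chain of
subobjects of $F(M/M_i)$, and this chain stops because $\Cscr$ is noetherian.
In the descending case let $U_j$ be the image of $G(M_j)\to G(M_i)$. As $G$ is
right exact, we have
\[
d(N_{ij})=p(G(M_i))-p(U_j).
\]
The $U_j$ form a descending chain, so the sequence $p(U_j)$ is nonincreasing.
Each $U_j$ is a quotient of $G(M_j)$ and hence lies in $\Tscr_0$. So the
$p(U_j)$ belong to the well-ordered set $W$, and the claim follows.

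Let $e_i\in W$ be the eventual value of $d(N_{ij})$. For $i<j<l$ Lemma
\ref{lem:key} gives $d(N_{jl})\le d(N_{il})$, so that $e_j\le e_i$. Hence
there is an $i$ with $e_j=e_i$ for all $j>i$. Choose $j>i$ such that
$d(N_{ij})=e_i$, and then choose $l>j$ such that $d(N_{il})=e_i$ and
$d(N_{jl})=e_j$. Now
\[
d(N_{ij})=d(N_{il})=d(N_{jl}).
\]
By Lemma \ref{lem:key} one of $N_{ij}$ and $N_{jl}$ is zero, which is a
contradiction.

So $\Hscr_0$ is a category of finite length, and $K_0(\Hscr_0)$ is free on the
classes of its simple objects. As $k^\times$ is divisible, the first map in
Proposition \ref{prop:K0} is zero. This proves the last assertion.
\end{proof}

We deduce the criterion by number of summands. Put
\[
\rho(\Cscr)=\rk\Hom(K_0(\Cscr_0),\ZZ).
\]
This is at most the rank of $K_0(\Cscr_0)$, and it can be finite when the
latter is not.

\begin{corollary}
\label{cor:rank}
Assume that $T$ has a degree function. Then $|T|\le\rho(\Cscr)$, and equality
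holds if and only if $T^\perp=0$. In that case $K_0(\Cscr_0)\cong\ZZ^{|T|}$.
\end{corollary}
\begin{proof}
The inequality follows from Proposition \ref{prop:K0}. If $T^\perp=0$, then
the same proposition gives $K_0(\Cscr_0)\cong\ZZ^n$.

Conversely assume that $n=\rho(\Cscr)$. Then the $\chi(T_i,-)$ span
$\Hom(K_0(\Cscr_0),\ZZ)\otimes\QQ$, so $T$ determines its degree function.
Comparing ranks in Theorem \ref{thm:length} we find that $\Hscr_0$ has no
simple objects, and so $\Hscr_0=0$. By \eqref{eq:coh} and Lemma
\ref{lem:second} this means that $T^\perp\cap\Dscr_0=0$.

It remains to pass from $\Dscr_0$ to $\Dscr$. Let $M\in T^\perp$ be nonzero,
let $C\in\Cscr$ be its highest nonzero cohomology object, and let $x\in\mm$.
If $x$ were surjective on the noetherian object $C$, it would be invertible in
$\End(C)$, contrary to Nakayama's lemma. Hence the cone of $x:M\to M$ is a
nonzero object of $T^\perp$. It is killed by a power of $x$, and also by a
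power of every element of $\mm$ which acts nilpotently on $M$. Doing this
successively for a set of generators of $\mm$, we arrive at a nonzero object
of $T^\perp\cap\Dscr_0$. This is impossible.
\end{proof}

\section{Degree functions}
\label{sec4}
We now verify (D1)--(D3) in the cases that we need.

\begin{lemma}
\label{lem:hilbert}
Let $X$ be a closed subscheme of $\PP^N_R$, let $\Lambda$ be a coherent sheaf
of algebras on $X$, and let $\Cscr=\coh\Lambda$. Then the Hilbert polynomial
\[
p(C)(t)=\sum_j(-1)^j\length_RH^j(X,C(t))
\]
satisfies \textup{(D1)--(D3)} for every $T\in\Cscr$.
\end{lemma}
\begin{proof}
A nonzero object of $\Cscr_0$ has positive Hilbert polynomial. This gives
(D1), and (D2) is empty. Choose $a$ such that $T(a)$ is globally generated as
an $\Oscr_X$-module, and let $C\in\Cscr_0$ be a quotient of $T$. Each of the
finitely many nonzero sheaves $\mm^jC/\mm^{j+1}C$ lives on $\PP^N_k$ and is a
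quotient of a finite sum of copies of $\Oscr(-a)$. Hence $C$ has a finite
filtration by $\Oscr_X$-submodules with factors $\Oscr_Z(-a)$, where the $Z$
are closed subschemes of $\PP^N_k$. Now (D3) follows from Lemmas
\ref{lem:macaulay} and \ref{lem:neumann}.
\end{proof}

For a vector bundle the constant term of the Hilbert polynomial is not needed.

\begin{lemma}
\label{lem:surface}
Let $T$ be a nonzero vector bundle on a smooth connected projective surface
$X$ over $k$, and let $H$ be an ample divisor. Then
$p(C)=(\rk C,\,H\cdot c_1(C))$ satisfies \textup{(D1)--(D3)} on $\coh X$.
\end{lemma}
\begin{proof}
We have $p(C)\ge0$, with equality only if $C$ has finite support. This gives
(D1) and (D2). A quotient $C$ of $T$ has rank at most $\rk T$. If $T(aH)$ is
globally generated, then so is $C(aH)$, and hence
$H\cdot c_1(C)\ge-aH^2\rk C$. This gives (D3).
\end{proof}

Now let $X$ be a smooth connected projective threefold over $\CC$, with an
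ample divisor $H$. The slope of a sheaf $C$ is $H^2\cdot c_1(C)/\rk C$, and it
is $+\infty$ if $C$ is a torsion sheaf. We write $\mu^+(C)$ and $\mu^-(C)$ for
the largest and the smallest slope in the Harder--Narasimhan filtration of
$C$. A vector bundle has projective dimension three in $\coh X$, so we have to
change the heart.

We recall the following from Bayer, Macr\`\i\ and Toda
\cite[\S\S3.1--3.2]{BMT}. For a $\QQ$-divisor $B$ let $\coh^BX$ be the tilt of
$\coh X$ whose torsion class is given by $\mu^->H^2\cdot B$ and whose torsion
free class is given by $\mu^+\le H^2\cdot B$. Put
\[
v_i(C)=H^{3-i}\cdot(e^{-B}\ch C)_i,\qquad w(C)=v_2(C)-v_0(C)/6.
\]
Then $\coh^BX$ is noetherian. For $C\in\coh^BX$ one has $v_1(C)\ge0$. If
$v_1(C)=0$, then $w(C)\ge0$, with equality only if $C$ is a sheaf with finite
support. Finally, every object of $\coh^BX$ has a Harder--Narasimhan
filtration for the slope $\nu=w/v_1$, where $\nu=+\infty$ if $v_1=0$.

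\begin{lemma}
\label{lem:threefold}
Let $T$ be a nonzero vector bundle on $X$ such that
\begin{equation}
\label{eq:window}
\mu^+(T)-\mu^-(T)<-K_X\cdot H^2.
\end{equation}
Then there is a $B$ such that $T$ lies in $\Cscr=\coh^BX$ and has projective
dimension at most two there. Moreover there is a function satisfying
\textup{(D1)--(D3)} on $\Cscr$ whose coordinates are rational combinations of
the coefficients of the Hilbert polynomial.
\end{lemma}
\begin{proof}
By \eqref{eq:window} we can choose $\beta\in\QQ$ such that $B=K_X/2+\beta H$
satisfies
\[
\mu^+(T\otimes\omega_X)<H^2\cdot B<\mu^-(T).
\]
Then $T$ and $T\otimes\omega_X[1]$ lie in $\Cscr$. For $C\in\Cscr$ the space
$\Ext^i(T,C)$ is dual to $\Hom(C,T\otimes\omega_X[3-i])$, and this vanishes
for $i>2$.

Let $p$ be a positive multiple of $(v_1,w)$ with values in $\ZZ^2$. Properties
(D1) and (D2) follow from the facts just recalled. Let $C$ be a quotient of
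$T$ in $\Cscr$. Then $0\le v_1(C)\le v_1(T)$, so there are finitely many
possibilities for $v_1(C)$. If $v_1(C)=0$, then $w(C)\ge0$. Otherwise $\nu(C)$
is at least the smallest $\nu$-slope in the Harder--Narasimhan filtration of
$T$. So $w(C)$ is bounded below, and (D3) holds.

The Todd class of $X$ has the form $e^{-K_X/2}(1+\gamma)$ with $\gamma$ of
codimension two. With $u=t+\beta$ the Riemann--Roch theorem gives
\[
\chi(C(tH))=v_0(C)\frac{u^3}{6}+v_1(C)\frac{u^2}{2}
+\Bigl(v_2(C)+\frac{\gamma\cdot H}{H^3}v_0(C)\Bigr)u+c(C),
\]
where $c(C)$ does not depend on $t$. This proves the last assertion.
\end{proof}

\section{Completion to a tilting sheaf}
\label{sec5}
In this section $X$ is a smooth connected projective variety of dimension $d$
over $k$, and the notation is that of \S\ref{ssec13}. We show that the
conclusion of Theorem \ref{thm:length} leads to a tilting sheaf. The
construction in the second step of the proof is due to Rickard
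\cite[\S5]{Ri}.

\begin{proposition}
\label{prop:completion}
Let $\Escr$ be a heart in $D^b(\coh X)$ such that
\[
D^{\le-d}\subset\Escr^{\le0}\subset D^{\le0}.
\]
Let $T\in\Escr\cap\coh X$ have projective dimension zero in $\Escr$. Assume
that every object in the kernel of $h=\Hom(T,-)$ on $\Escr$ has finite length.
Then $T$ is a summand of a tilting sheaf $P$ which lies in $\Escr$ and has
projective dimension zero there.
\end{proposition}
\begin{proof}
We show first that all objects of $\Escr$ have finite length. We have
$ST\in D^{\le-d}\subset\Escr^{\le0}$. For $E\in\Escr$ the space
$\Hom(E[i],ST)$ is dual to $\Ext^i(T,E)$ and vanishes for $i\ne0$. Hence
$ST\in\Escr$, and $\Hom(-,ST)=h(-)^*$ is exact on $\Escr$.

Let $E\in\Escr$. Let $E'$ be the image of the evaluation map
$hE\otimes_kT\to E$, and let $E''$ and $K$ be the image and the kernel of the
canonical map $E'\to\Hom(E',ST)^*\otimes_kST$. Then $h(E/E')=0$. The
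restriction map $\Hom(E',ST)\to\Hom(K,ST)$ is both surjective and zero, so
$hK=0$. Thus $E/E'$ and $K$ have finite length. Since $E''$ is a quotient of a
sum of copies of $T$ and a subobject of a sum of copies of $ST$, the functor
$h$ kills no nonzero quotient and no nonzero subobject of $E''$. So either
$E''$ is zero or simple, or it is an extension of two objects on which $h$ has
smaller dimension than on $E$. By induction on $\dim hE$ we see that $E$ has
finite length.

Let $L_1,\dots,L_m$ be the simple objects of $\Escr$ which occur in the
$\Escr$-cohomology of a generator of $D^b(\coh X)$. The objects whose
cohomology has no other composition factors form a thick subcategory. Hence
the $L_j$ are all the simple objects of $\Escr$.

In the second step we construct objects dual to the $L_j$. Fix $j$ and put
$I^0=L_j$. Given $I^r$, let $I^{r+1}$ be the cone of the evaluation map
\[
Z^r=\bigoplus_{l,\ i\ge1}\Hom(L_l[-i],I^r)\otimes_kL_l[-i]\longrightarrow I^r.
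\]
Then $\phi(M)=\varinjlim_r\Hom(M,I^r)$ is a cohomological functor. All $I^r$
lie in $\Escr^{\ge0}$, so $\phi(L_l[i])=0$ for $i>0$. For $i<0$ every map
$L_l[i]\to I^r$ becomes zero in $I^{r+1}$, so again $\phi(L_l[i])=0$.
Furthermore $\Hom(L_l,Z^r)=0$, and the map
$\Hom(L_l,Z^r[1])\to\Hom(L_l,I^r[1])$ is bijective by Schur's lemma. It
follows that $\Hom(L_l,I^r)\cong\Hom(L_l,I^{r+1})$, and so
$\phi(L_l)=\Hom(L_l,L_j)$. Since the $L_l$ generate, $\phi$ satisfies the
finiteness condition of \S\ref{ssec13}. It is therefore represented by an
object, which we write as $SP_j$. By Serre duality
\[
\Ext^i(P_j,L_l)=
\begin{cases}
k&\text{if $i=0$ and $j=l$,}\\
0&\text{otherwise.}
\end{cases}
\]
Put $P=\bigoplus_jP_j$. Then $\Ext^i(P,\Escr)=0$ for $i\ne0$, and
$\Hom(P,E)\ne0$ for every nonzero $E\in\Escr$. In particular
$\Ext^i(P,M)=\Hom(P,H^i_\Escr(M))$ for all $M$.

Finally we show that $P$ is a sheaf. As $\Ext^i(P,\Escr)=0$ for $i<0$, we have
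$P\in\Escr^{\le0}\subset D^{\le0}$. If $M\in D^{\le-d-1}$, then
$M\in\Escr^{\le-1}$, and so $\Hom(M,SP)=\Hom(P,M)^*=0$. This means that
$SP\in D^{\ge-d}$, or equivalently that $P\in D^{\ge0}$. Thus $P\in\coh X$.

It follows that $\Ext^i(P,P)=0$ for $i<0$, so that $H^i_\Escr(P)=0$ for $i<0$.
Hence $P\in\Escr$, and by Lemma \ref{lem:equiv} it is a tilting sheaf. The
projective object $T$ of $\Escr$ is a quotient of a sum of copies of $P$, so
$T\in\add P$.
\end{proof}

\section{Grothendieck groups and existence of tilting sheaves}
\label{sec6}
We now put the previous sections together. For a sheaf $T$ on a smooth
projective variety $X$ let $N(T)$ be the subspace of $N(X)\otimes\QQ$ spanned
by the classes of the summands of $T$. Our main result is as follows.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth connected projective variety over an algebraically closed
field $k$, let $H$ be an ample divisor, and let $T$ be a nonzero rigid
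coherent sheaf on $X$. Assume one of the following.
\begin{itemize}
\item[(i)] $\dim X=2$.
\item[(ii)] $\dim X=3$, $k=\CC$, and $T$ is a vector bundle with
$\mu^+(T)-\mu^-(T)<-K_X\cdot H^2$.
\end{itemize}
Suppose that $N(T)$ contains the classes of $\Oscr_X(jH)$ for
$0\le j\le\dim X$. Then $K_0(X)$ is free of finite rank, and $T$ is a summand
of a tilting sheaf. If $T$ is a vector bundle, then it is a summand of a
tilting bundle.

For a vector bundle on a surface the same conclusions hold as soon as $N(T)$
contains the classes of $\Oscr_x$ and $\Oscr_C$, for a point $x$ and an ample
effective divisor $C$.
\end{theorem}
\begin{proof}
The classes of $\Oscr_X(jH)$ for $0\le j\le\dim X$ span the classes of all
$\Oscr_X(tH)$. Since $\chi(M(tH))=\chi(\Oscr_X(-tH),M)$, the coefficients of
the Hilbert polynomial are rational combinations of the $\chi(T_i,-)$. In case
(i) take $\Cscr=\coh X$ and use Lemma \ref{lem:hilbert}, for the embedding
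given by a multiple of $H$. In case (ii) take $\Cscr=\coh^BX$ and use Lemma
\ref{lem:threefold}. In the situation of the last sentence of the theorem take
$\Cscr=\coh X$ and use Lemma \ref{lem:surface} with $H=C$. Here
$\chi(\Oscr_x,M)=\rk M$, and $\chi(\Oscr_C,M)+C\cdot c_1(M)$ is a fixed
multiple of $\rk M$.

In each case $T$ has projective dimension at most two in the noetherian heart
$\Cscr$ and determines a degree function. Moreover
$D^{\le2-d}\subset\Cscr^{\le0}\subset D^{\le0}$, where $d=\dim X$. By
\eqref{eq:sandwich}, Lemma \ref{lem:second} and Theorem \ref{thm:length}, the
heart $\Escr$ of section \ref{sec2} satisfies the hypotheses of Proposition
\ref{prop:completion}. So $T$ is a summand of a tilting sheaf $P$, and
$K_0(X)\cong\ZZ^{|P|}$.

Assume that $T$ is a vector bundle, and let $x\in X$ be a closed point. We
claim that $\Oscr_x\in\Escr$. Choose a surjection of sheaves $T\to\Oscr_x$. It
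is also an epimorphism in $\Cscr$, because in case (ii) its kernel has the
same slopes as $T$. Hence $\Oscr_x\in\Tscr\subset\Bscr$. Consider the quotient
$M=\Oscr_x/t\Oscr_x$ in $\Bscr$. We have $\Hom(T,M)=0$, and $\Ext^1(T,M)$ is a
quotient of $\Ext^1(T,\Oscr_x)=0$. So $M\in\Hscr$. The functor
$H^0:\Bscr\to\Cscr$ is right exact, and therefore $G(M)=0$. Then $p(F(M))=0$,
and (D2) gives $F(M)=0$. Thus $\Oscr_x\in\Tscr'\subset\Escr$, as claimed.
Consequently $\Ext^1(P,\Oscr_x)=0$ for all $x$, and $P$ is locally free.
\end{proof}

\begin{corollary}
\label{cor:exist}
For a smooth connected projective surface $X$ over $k$ the following are
equivalent.
\begin{enumerate}
\item $X$ has a tilting bundle.
\item $K_0(X)$ is generated by the classes of the summands of a rigid vector
bundle.
\item There is a rigid vector bundle $T$ such that $N(T)$ contains the classes
of a point and of an ample curve.
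\end{enumerate}
\end{corollary}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and
$(3)\Rightarrow(1)$ is contained in Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
\label{cor:count}
Let $T$ be a rigid sheaf satisfying \textup{(i)} or \textup{(ii)} of Theorem
\ref{thm:main}. Then $|T|\le\rk N(X)$, and equality holds if and only if $T$
is a tilting sheaf. In particular a strong exceptional collection of
$\rk N(X)$ sheaves whose sum satisfies \textup{(i)} or \textup{(ii)} is full.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:K0} the classes of the $T_i$ are linearly independent
in $N(X)$. The summands of a tilting sheaf $P$ give a basis of $K_0(X)$ which
is dual under the Euler form to the basis of simple modules, so
$|P|=\rk N(X)$. If $|T|=\rk N(X)$, then $N(T)=N(X)\otimes\QQ$, and $T$ is a
summand of a tilting sheaf $P$. As $|T|=|P|$, we get $\add T=\add P$.
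\end{proof}

The criterion by number of summands does not require smoothness,
commutativity or properness over a field.

\begin{theorem}
\label{thm:singular}
Let $R$ be a complete noetherian local ring with algebraically closed residue
field, $X$ a projective $R$-scheme, and $\Lambda$ a coherent sheaf of algebras
on $X$. Let $\Cscr_0$ be the category of coherent $\Lambda$-modules supported
on the closed fibre. Let $T\in\coh\Lambda$ be rigid and of projective
dimension at most two. Then $|T|\le\rk\Hom(K_0(\Cscr_0),\ZZ)$, and the
following are equivalent.
\begin{enumerate}
\item $T$ is a tilting object.
\item $K_0(\Cscr_0)$ is finitely generated, of rank $|T|$.
\item $|T|=\rk\Hom(K_0(\Cscr_0),\ZZ)$.
\end{enumerate}
The bound on the projective dimension holds whenever $T$ is locally projective
over $\Lambda$ and the closed fibre has dimension at most two.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:hilbert} we may apply Corollary \ref{cor:rank}. It gives the
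inequality and shows that (2) and (3) are both equivalent to $T^\perp=0$. This
condition clearly follows from (1), and it implies (1) by Lemmas
\ref{lem:second} and \ref{lem:equiv}. If $T$ is locally projective, then
$\Ext^i(T,C)=H^i(X,\mathcal{H}om_\Lambda(T,C))$. By the theorem on formal
functions this vanishes when $i$ exceeds the dimension of the closed fibre.
\end{proof}

For $R=k$ this covers all projective schemes of dimension two and all orders
on them. It also covers all rigid vector bundles on a projective resolution
$X\to\Spec R$ of a three-dimensional domain $R$. In that case $K_0(\Cscr_0)$
is the Grothendieck group of coherent sheaves on the exceptional fibre.

\section{Examples and comments}
\label{sec7}
The category $\Hscr_0$ in Theorem \ref{thm:length} need not be zero. Let
$\Cscr$ be the category of finite dimensional representations of the quiver
$1\to2\to3$ in which the composition of the two arrows vanishes. Let $T$ be
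the sum of the simple representation $S_1$ and the projective representation
$P_2$. Both are injective, so $T$ is rigid. For a representation $M$ with
dimension vector $(d_1,d_2,d_3)$ we have $\chi(S_1,M)=d_1-d_2+d_3$ and
$\chi(P_2,M)=d_2$. Hence $T$ determines the degree function $\dim M$. The
nonsplit complex with cohomology $S_3$ in degree $-1$ and $S_1$ in degree $0$
lies in $\Hscr$. On a smooth surface we do not know an example where $T$
satisfies the hypothesis of Theorem \ref{thm:main} and is not itself a tilting
sheaf.

The vanishing of $\Ext^1(T,T)$ cannot be omitted. Let $X$ be a general complex
Enriques surface, so that no divisor of negative square is effective. The
lattice of divisors modulo numerical equivalence has a basis
$D_1,\dots,D_{10}$ with $D_i^2=-2$ and $D_i\cdot D_j\in\{0,1\}$ for $i\ne j$.
Put $D_{11}=-D_1$ and
\[
T=\Oscr_X\oplus\bigoplus_{i=1}^{11}\Oscr_X(D_i).
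\]
The twelve summands span $N(X)\otimes\QQ$. The $D_i$ and their pairwise
differences have negative square, and $H^2(X,\Oscr_X)=0$, so Serre duality
gives $\Ext^2(T,T)=0$. By Riemann--Roch the line bundles $\Oscr_X(-D_i)$ and
$\omega_X(-D_i)$ have no cohomology. It follows that the cone of a nonzero map
$\Oscr_X\to\omega_X[2]$ is a nonzero object of $T^\perp$. On the other hand
$K_0(X)$ has torsion, so by Corollary \ref{cor:exist} there is no rigid bundle
on $X$ whose summands span the classes of a point and an ample curve.

Krah's example \cite{Kr} shows that the word ``strong'' cannot be left out of
Corollary \ref{cor:count}. The example of Chang and Tang \cite{CT} shows that
in Theorem \ref{thm:singular} it is not enough for $T$ to have finite
projective dimension, even when $X=\Spec k$.

Two questions are left open here. Every rational surface satisfies the
conditions of Corollary \ref{cor:exist}, by a theorem of Hille and Perling
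\cite{HP}, but our arguments do not show that these conditions force
rationality. Secondly, we do not know whether Corollary \ref{cor:count} holds
for all rigid vector bundles on threefolds. Without \eqref{eq:window} the
construction of section \ref{sec2} needs a third tilt. The objects of the
perpendicular heart then have three cohomology sheaves, and the vanishing of
the Hilbert polynomial no longer relates the lowest of them to the highest.

\end{document}
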